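\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,times,microtype,booktabs,mdframed}
\usepackage{amsmath,amssymb,amsthm,latexsym}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cnt}{\mathrm{cnt}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\epsilon}
\newcommand{\Reduce}{\mathrm{Reduce}}
\newcommand{\Split}{\mathrm{Split}}

\title{Relational $k$-means Without Randomness or Loss in Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper shows that $k$-means on the join of an acyclic relational database can be approximated as well as $k$-means on an explicit list of points, although the join may be exponentially larger than the database. For every fixed $\eps>0$, a deterministic polynomial-time reduction turns any $\gamma$-approximation for explicit inputs into a relational $(\gamma+\eps)$-approximation. The number of tables and the dimension are part of the input. The ratio previously known in this setting, due to Moseley, Pruhs, Samadian and Wang, was about $320+644\gamma$ and required randomness. We obtain ratio $3.7$, and ratio $6.13$ deterministically.

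The main ingredient is a deterministic $\eps$-coreset construction that runs in polynomial time for fixed $\eps$ and is near-linear in the number of rows. We also give a randomized construction whose running time is, up to a logarithm, $k$ times the size of the database, plus a term polynomial in $1/\eps$ and the other parameters. A deterministic construction polynomial in $1/\eps$ would imply strongly exponential lower bounds for depth-three circuits.
\end{abstract}

\section{Introduction}

Data to be clustered is often stored in a \textbf{relational database}, spread over tables $T_1,\dots,T_m$ whose columns are features. The data points are the rows of the \textbf{design matrix} $J=T_1\Join\dots\Join T_m$. This is the set of all vectors whose projection onto the columns of each $T_i$ is a row of $T_i$. Let $J$ have $N\ge1$ rows and $d$ columns, and let each table have at most $n$ rows. Since $N$ can be as large as $n^m$, an efficient algorithm cannot list $J$.

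The database is \textbf{acyclic} if its tables can be arranged in a \textbf{join tree}, in which the tables containing any given feature form a subtree. Following Moseley, Pruhs, Samadian and Wang~\cite{MPSW}, a \textbf{relational algorithm} is one that runs in polynomial time on acyclic databases. In particular, it must be polynomial in $m$ and $d$.

\medskip\noindent\textbf{Relational $k$-means:}
For a set $S\subset\R^d$ with positive weights $w$ and a set $C\subset\R^d$ of centers, let
\[
\cost(S,C)=\sum_{x\in S}w(x)\,\dist(x,C)^2 .
\]
The points of $J$ have weight $1$. The goal is to minimize $\cost(J,C)$ over sets of at most $k$ centers, and $\opt$ denotes the minimum. By \textbf{ordinary} $k$-means we mean the same problem on an explicit, unweighted list of points. An \textbf{$\eps$-coreset} is a weighted subset $S\subseteq J$ such that $|\cost(S,C)-\cost(J,C)|\le\eps\,\cost(J,C)$ for every $C$ with $1\le|C|\le k$.

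The main theorem of~\cite{MPSW} is a randomized relational $O(1)$-approximation. It turns a $\gamma$-approximation for weighted $k$-means into a ratio of about $320+644\gamma$. Later algorithms have much better ratios, but they treat $m$ and $d$ as constants and take time exponential in $d$. The known deterministic algorithms are also exponential in $m$ or $d$; see Table~\ref{tab}. Moreover, it is NP-hard to approximate to any factor the number of points of $J$ closest to one of three given centers~\cite{MPSW}. This suggests that the relational format might carry a price.

\begin{mdframed}
\noindent\textbf{The Price of Relational Input:}
\begin{enumerate}
\item[A.] Is $k$-means harder to approximate on an acyclic join than on a list of points?
\item[B.] Does a relational algorithm need randomness to reach a constant ratio?
\end{enumerate}
\end{mdframed}

\medskip\noindent\textbf{Overview of Results:}
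The answer to both questions is no.

\begin{theorem}\label{thm:main}
Fix constants $\gamma\ge1$ and $\eps>0$, and suppose that ordinary $k$-means has a polynomial-time $\gamma$-approximation algorithm. Then $k$-means on acyclic databases has a $(\gamma+\eps)$-approximation algorithm whose running time is polynomial in $m$, $d$ and $k$ and depends on $n$ as $n\log^{O(1)}n$. If the given algorithm is deterministic, so is the relational one. Otherwise it succeeds with high probability.
\end{theorem}

An ordinary instance is a database with one table, once repeated points are separated by a tiny perturbation. So the two problems have the same approximation threshold, both with and without randomness. The $(3+\ln2+\eps)$-approximation of Anand et al.~\cite{Anand} gives a relational ratio below $3.7$. The $6.12903$-approximation of Grandoni et al.~\cite{GORSV}, which is deterministic (see~\cite{CSS}), gives a deterministic relational ratio of $6.13$.

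Theorem~\ref{thm:main} rests on the following construction.

\begin{theorem}\label{thm:det}
Given an acyclic database, $k$ and $\eps\in(0,1)$, a deterministic algorithm computes an $\eps$-coreset of size $(2k)^{O(1/\eps^2)}(md\log n)^{O(1)}$ in time $n\cdot(2k)^{O(1/\eps^2)}(md\log n)^{O(1)}$.
\end{theorem}

With randomness the construction is fully polynomial and makes only about $k$ passes over the tables. If $T_i$ has $d_i$ columns, let $D=n\sum_i d_i$. This is the size of the database when every table has $n$ rows.

\begin{theorem}\label{thm:rand}
Given an acyclic database, $k$ and $\eps,\delta\in(0,1)$, a randomized algorithm computes, with probability at least $1-\delta$, an $\eps$-coreset of size $\poly(k,d,1/\eps,\log(1/\delta))$ in time
\[
O(kD\log(kD))+\poly(k,m,d,1/\eps,\log n,\log(1/\delta)).
\]
\end{theorem}

One would like a construction that is both deterministic and fully polynomial. We do not obtain one, and the next theorem shows what it would entail.

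\begin{theorem}\label{thm:barrier}
Suppose that a deterministic algorithm computes $\eps$-coresets of acyclic databases in time $\poly(n,m,d,k,1/\eps)$. Then some function on $\ell$ bits, computable in time $2^{O(\ell)}$, requires OR-AND-OR circuits of size $2^{\Omega(\ell)}$. This function has no fan-in-two circuits of size $O(\ell)$ and depth $O(\log\ell)$.
\end{theorem}

To our knowledge both lower bounds are open. Explicit depth-three lower bounds passed $2^{\Theta(\sqrt\ell)}$ only recently~\cite{OAI,LZ}. Theorem~\ref{thm:barrier} is a barrier rather than an impossibility result, and we leave open whether deterministic time $f(\eps)\cdot\poly(n,m,d,k)$ is achievable.

\begin{table}[t]
\centering
\begin{tabular}{lllcc}
\toprule
 & Ratio & Time for fixed $m,d,\eps$ & Deterministic & Polynomial in $m,d$\\
\midrule
\cite{Rk} & $\gamma^2+4\gamma^{3/2}+4\gamma$ & $\tilde O(k^mn)$ & yes & no\\
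\cite{MPSW} & $320+644(1+\eps)\gamma$ & $\tilde O(k^4n)$ & no & yes\\
\cite{ES24} & $(1+\eps)\gamma$ & $\tilde O(k^{2d+2}n)$ & yes & no\\
\cite{ES24} & $(1+\eps)\gamma$ & $\tilde O(k^2n+k^4)$ & no & no\\
\cite{ES26} & $(4+\eps)\gamma$, centers in $J$ & $\tilde O(kn)$ & no & no\\
\midrule
Theorem~\ref{thm:det} & $\gamma+\eps$ & $\tilde O(k^{O(1/\eps^2)}n)$ & yes & yes\\
Theorem~\ref{thm:rand} & $\gamma+\eps$ & $\tilde O(kn+k^4)$ & no & yes\\
\bottomrule
\end{tabular}
\caption{Algorithms for $k$-means on acyclic joins. Times omit logarithmic factors and the clustering of the explicit summary, for which a $\gamma$-approximation is used.}
\label{tab}
\end{table}

\medskip\noindent\textbf{Overview of Techniques:}
We never count the points closest to a center. Both coreset constructions begin by cutting space into at most $k$ axis-parallel boxes whose total $1$-means cost is $O(dk^3)\opt$. Inside a box, counting and sampling are exact. The ratio $O(dk^3)$ affects only the size of the coreset, and not its accuracy. Importance sampling from the boxes then gives Theorem~\ref{thm:rand}.

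\medskip\noindent\textbf{Replacing Sampling by Compression:}
An acyclic join is built from rows by products and disjoint unions. It is natural to compress after each operation. However, errors add up over the $m$ tables, so each compression needs accuracy about $\eps/m$. A method with $1/\eps$ in the exponent would then take exponential time.

We therefore measure the error in Gaussian kernel norms. These norms behave well under products and unions, and a greedy algorithm makes the error polynomially small in polynomial time. Only once, at the end, do we convert kernel error into $k$-means error. The reason this works is that $\dist(x,C)$ can be estimated at a given scale from about $\eps^{-2}\log k$ random bits computed from $x$. Two distributions that are close in the kernel norms give these bits almost the same law. The random bits appear only in the analysis.

\medskip\noindent\textbf{Removing the Weights:}
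The weights of a coreset can range over a factor of about $N$, so they cannot be replaced by copies of points. We divide the coreset into levels with polynomial weight range, solve each level as an ordinary instance, and combine the answers by dynamic programming.

\medskip\noindent\textbf{Paper Organization:}
Section~\ref{sec:warm} introduces the compression step on cross products and proves Theorem~\ref{thm:barrier}. Section~\ref{sec:back} covers earlier work and the tools we use. Section~\ref{sec:rand} constructs the boxes and proves Theorem~\ref{thm:rand}. Sections~\ref{sec:det} and~\ref{sec:analysis} give the deterministic algorithm and its analysis. Section~\ref{sec:weights} completes the proof of Theorem~\ref{thm:main}.

\section{Warm-up: Compressing a Cross Product}\label{sec:warm}

For $\lambda>0$ and a finitely supported signed measure $\nu$ on a Euclidean space, define
\[
\norm{\nu}_\lambda^2=\sum_{x,y}\nu(x)\nu(y)\,e^{-\lambda\norm{x-y}^2}.
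\]
The Gaussian kernel is positive definite, so this norm comes from an inner product. Every probability distribution has norm at most $1$. For a finite set $\Lambda$ of positive numbers, let $\norm{\nu}_\Lambda=\max_{\lambda\in\Lambda}\norm{\nu}_\lambda$. An \textbf{$s$-point distribution} is the uniform distribution on a list of $s$ points, with repetitions allowed.

\begin{lemma}\label{lem:compose}
Let $\mu,\nu$ and $\mu',\nu'$ be pairs of distributions with $\norm{\mu-\nu}_\Lambda\le\zeta$ and $\norm{\mu'-\nu'}_\Lambda\le\zeta'$.
\begin{enumerate}
\item[A.] If the two pairs use disjoint sets of features, then $\norm{\mu\otimes\mu'-\nu\otimes\nu'}_\Lambda\le\zeta+\zeta'$.
\item[B.] If they use the same features and $p\in[0,1]$, then $p\mu+(1-p)\mu'$ and $p\nu+(1-p)\nu'$ are at distance at most $\max(\zeta,\zeta')$ in $\norm{\cdot}_\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
The kernel factors over the features, so $\norm{\cdot}_\lambda$ is multiplicative on product measures. Part A follows by writing the difference as $(\mu-\nu)\otimes\mu'+\nu\otimes(\mu'-\nu')$. Part B is the triangle inequality.
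\end{proof}

The compression step is the greedy procedure known as kernel herding~\cite{CWS}.

\begin{lemma}\label{lem:reduce}
Given $\Lambda$, $s$ and a distribution $\mu$ on $A$ points of $\R^d$, one can deterministically compute in time $\poly(A,s,d,|\Lambda|)$ an $s$-point distribution $\Reduce(\mu)$ on the support of $\mu$ with $\norm{\mu-\Reduce(\mu)}_\Lambda\le\sqrt{2|\Lambda|/s}$.
\end{lemma}
\begin{proof}
Let $\norm{\cdot}_*^2$ be the average of $\norm{\cdot}_\lambda^2$ over $\Lambda$, and let $\delta_x$ be the point mass at $x$. Having chosen $x_1,\dots,x_i$, put $v_i=\sum_{j\le i}(\delta_{x_j}-\mu)$. Since $\E_{x\sim\mu}[\delta_x-\mu]=0$,
\[
\E_{x\sim\mu}\norm{v_i+\delta_x-\mu}_*^2=\norm{v_i}_*^2+1-\norm{\mu}_*^2\le\norm{v_i}_*^2+1 .
\]
Evaluate $\norm{v_i+\delta_x-\mu}_*^2$ to within $1/2$ for each $x$ in the support, and let $x_{i+1}$ minimize the computed value. The measure involved has total absolute mass at most $2s$, so it suffices to know each kernel value to within $1/(8s^2)$. Then $\norm{v_{i+1}}_*^2\le\norm{v_i}_*^2+2$. Hence $\norm{v_s/s}_\lambda^2\le|\Lambda|\cdot\norm{v_s/s}_*^2\le2|\Lambda|/s$ for every $\lambda\in\Lambda$.
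\end{proof}

\noindent\textbf{A Relational Implementation for Cross Products:}
Suppose that no two tables share a feature, and let $\mu_i$ be uniform on $T_i$. The uniform distribution on $J$ is $\mu_1\otimes\dots\otimes\mu_m$. Put $\nu_1=\Reduce(\mu_1)$ and $\nu_i=\Reduce(\nu_{i-1}\otimes\mu_i)$. No step handles more than $sn$ points, and $\nu_m$ is within $m\sqrt{2|\Lambda|/s}$ of uniform. Section~\ref{sec:det} extends this to every join tree.

\subsection{Hardness of Fully Polynomial Derandomization}

Cross products already suffice for Theorem~\ref{thm:barrier}. We show that an accurate coreset of the cube is a hitting set for CNF formulas. We then use the standard fact that the complement of a small hitting set is hard to compute.

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Let $J=\{0,1\}^\ell\times\{0\}$, a join of $\ell+1$ one-column tables, and let $S$ be an $\eps$-coreset with $\eps\le1/2$. Let $\varphi$ be a CNF with fewer than $k$ clauses. We may assume that no clause mentions a variable twice.

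Create one center for each clause. On each variable of the clause it takes the value that falsifies the literal, and on the other variables it takes the value $1/2$. Its last coordinate is $\sqrt w/2$, where $w$ is the width of the clause. The squared distance from $x\in J$ to this center is $\ell/4$ plus the number of literals of the clause that $x$ satisfies. Add the center $(\frac12,\dots,\frac12,1)$ to obtain $C$, and let $C'=\{(\frac12,\dots,\frac12,0)\}$. For all $x\in J$,
\[
\dist(x,C)^2=\ell/4+\varphi(x),\qquad \dist(x,C')^2=\ell/4 .
\]
Suppose that $\varphi$ accepts a fraction $p$ of the cube but no point of $S$. Then $\cost(S,C)=\cost(S,C')$, so $(1-\eps)(\ell/4+p)\le(1+\eps)\ell/4$. This gives $p\le\eps\ell$.

Take $K=2^{\lfloor c\ell\rfloor}$, $k=K+1$ and $\eps=1/(4K\ell)$. For a small enough constant $c>0$ and all large $\ell$, the assumed algorithm takes at most $2^{\ell-1}$ steps, so $|S|\le2^{\ell-1}$. Let $f(x)=1$ exactly when $(x,0)\notin S$. If $f$ were an OR of at most $K$ CNFs with at most $K$ clauses each, one of them would accept a fraction $p\ge1/(2K)>\eps\ell$ and no point of $S$. This is impossible. The last claim follows from Valiant's theorem~\cite{Val} that circuits of linear size and logarithmic depth have OR-AND-OR circuits of size $2^{O(\ell/\log\log\ell)}$.
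\end{proof}

\section{Related Work and Background}\label{sec:back}

\noindent\textbf{Related Work on Relational Clustering:}
Curtin et al.~\cite{Rk} cluster projections of $J$ and form the grid of the resulting centers. Our boxes are cut from such a grid, which we never enumerate. The use of boxes as a polynomial-factor substitute for Voronoi cells comes from~\cite{MPSW}, where it drives a simulation of $k$-means++. Chen et al.~\cite{CYHD} merge summaries of the tables along a tree and obtain an additive error that depends on the diameter of $J$. Esmailpour and Sintos~\cite{ES24,ES26} obtain relative error from grids with $\eps^{-\Theta(d)}$ cells. For constant $m$ and $d$, the algorithm of~\cite{ES26} avoids the additive term of Theorem~\ref{thm:rand}.

\medskip\noindent\textbf{Related Work on Coresets and Sketches:}
For explicit inputs, Cohen-Addad, Saulpic and Schwiegelshohn~\cite{CSS} deterministically construct coresets of size $\poly(k/\eps)$ in time exponential in $k$. They also construct summaries with $k^{\poly(1/\eps)}$ distinct points in time $k^{\log\log k+\poly(1/\eps)}\poly(nd)$.

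Repeated merging and reducing~\cite{HM} and the division of clusters into rings~\cite{Chen} are standard coreset techniques. Clustering by axis-parallel cuts is studied in~\cite{DFMR}. Our analysis uses random Fourier features~\cite{RR} rounded to single bits, in the spirit of~\cite{RL} and of the nearest-neighbor sketches of~\cite{KOR}. Compressive clustering~\cite{GBKT} also relates $k$-means to Gaussian kernel norms, with guarantees for separated centers.

\medskip\noindent\textbf{Building Blocks:}
Tables have distinct rows and rational entries, and $n\ge2$. We assume that a join tree is given, since one can be found in time $\poly(m,d)$. Logarithms are base $2$. Running times count arithmetic operations and comparisons, and all numbers have polynomial bit length. In Theorem~\ref{thm:main} and Section~\ref{sec:weights}, the time may also depend polynomially on the bit length of an entry.

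A \textbf{box} is a product of $d$ intervals, which may be open, closed, half-open or unbounded. For a box $B$ and a row $r$ of a table, let $\cnt_B(r)$ be the number of points of $J\cap B$ that extend $r$. The next lemma is the usual dynamic program on a join tree~\cite{Yan,FAQ}.

\begin{lemma}\label{lem:pass}
After $O(D\log n)$ preprocessing, all values $\cnt_B(r)$ for a given box $B$ can be computed in $O(D)$ time. Afterwards, given $r$ with $\cnt_B(r)>0$, a uniformly random extension of $r$ in $J\cap B$ can be drawn in $O(m\log n+d)$ time.
\end{lemma}
\begin{proof}
For each tree edge, sort its two tables by their shared columns. Given $B$, discard the rows that violate it. For each directed edge $u\to v$ and each $r\in T_u$, count the extensions of $r$ to the tables on $u$'s side of the edge. This count is a product over the neighbors $u'\ne v$ of $u$. The factor for $u'$ is the sum of the counts for $u'\to u$ over the rows matching $r$. Two sweeps of the tree, with prefix and suffix products, give all counts. The same product over all neighbors is $\cnt_B(r)$. To sample, move outward from $r$ and choose each matching row in proportion to its count, by binary search in prefix sums.
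\end{proof}

\begin{lemma}[\cite{Wu}]\label{lem:1d}
An optimal $k$-means solution for $n$ sorted weighted points on a line can be computed deterministically in $O(kn)$ time.
\end{lemma}

\begin{lemma}[Sensitivity sampling~\cite{BFL,FSS}]\label{lem:sens}
Suppose that $\opt>0$ and that $\sigma(x)\ge\dist(x,C)^2/\cost(J,C)$ for all $x\in J$ and all $C$ with $1\le|C|\le k$. Let $Z=\sum_{x\in J}\sigma(x)$. Draw
\[
t=\Theta\big(Z\eps^{-2}(dk\log(2k)\log(2Z)+\log(1/\delta))\big)
\]
independent points with probabilities $\sigma(x)/Z$, and give each draw the weight $Z/(t\sigma(x))$. For a large enough hidden constant, the result is an $\eps$-coreset with probability at least $1-\delta$.
\end{lemma}

\section{The Randomized Algorithm}\label{sec:rand}

The algorithm has two parts. The first constructs the boxes. It is deterministic and is used again in Section~\ref{sec:det}. The second samples from the boxes.

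\subsection{Box Construction}

For a box $B$ that meets $J$, let $N_B=|J\cap B|$, let $a_B$ be the centroid of $J\cap B$, and let $\Phi_B=\sum_{x\in J\cap B}\norm{x-a_B}^2$. All three can be read off the values $\cnt_B(r)$. Put $\alpha=146\,dk^3$.

\begin{theorem}\label{thm:boxes}
A deterministic algorithm partitions $\R^d$ into at most $k$ boxes, each meeting $J$, such that $\Phi:=\sum_B\Phi_B\le\alpha\,\opt$. It takes time $O(kD\log(kD))+\poly(k,m,d,\log n)$.
\end{theorem}

\noindent\textbf{Algorithm Description:}
For each feature $j$, compute the multiplicity in $J$ of each of its at most $n$ values. Use Lemma~\ref{lem:1d} to find an optimal set $E_j\subset\R$ of at most $\min(k,n)$ centers for these weighted values. Two consecutive elements $e<e'$ of $E_j$ define a \textbf{cut} $h$ with \textbf{gap} $\Delta_h=e'-e$. Its sides are $x_j\le(e+e')/2$ and $x_j>(e+e')/2$. There are fewer than $dk$ cuts. Let $M(h,B)$ be the smaller of the numbers of points of $J\cap B$ on the two sides of $h$.

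The procedure $\Split(\tau)$ takes a threshold $\tau\ge0$ and calls $h$ \textbf{heavy} in $B$ if $M(h,B)\Delta_h^2>\tau$. It starts with the single box $\R^d$. While some box has a heavy cut, it splits that box along its heavy cut of \emph{largest gap}. It fails as soon as there are $k+1$ boxes, and otherwise it succeeds.

Let $\Theta$ consist of $0$ and all numbers $2^i\Delta_h^2$ with $0\le i\le\lceil\log N\rceil$. The procedure succeeds at $\max\Theta$, where no cut is heavy. If it succeeds at $0$, put $\tau=0$. Otherwise use binary search to find consecutive elements $\tau'<\tau$ of $\Theta$ such that it fails at $\tau'$ and succeeds at $\tau$. This search does not require monotonicity. Output the boxes of $\Split(\tau)$.

\medskip
For the analysis, let $\hat x$ be the nearest point to $x$ in the grid $E_1\times\dots\times E_d$, with ties rounded down. The points $x$ and $\hat x$ lie on the same side of every cut. Projecting an optimal solution onto each feature shows that
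\begin{equation}\label{eq:grid}
\sum_{x\in J}\norm{x-\hat x}^2\le\opt .
\end{equation}

\begin{lemma}\label{lem:fail}
In any run of $\Split$ that fails, some box $B$ is split by a cut $h$ with $M(h,B)\Delta_h^2\le36\,\opt$.
\end{lemma}
\begin{proof}
For $x\in J$, let $c$ be its nearest optimal center and put $g(x)=\hat c$. Since $\norm{c-\hat c}\le\norm{c-\hat x}$, we have $\norm{x-g(x)}\le2\norm{x-c}+\norm{x-\hat x}$. By~\eqref{eq:grid}, $\sum_x\norm{x-g(x)}^2\le9\,\opt$.

Suppose that every split has $M(h,B)\Delta_h^2>36\,\opt$. Let $B'$ be one of the $k+1$ final boxes, created by splitting $B$ along $h$. It contains at least $M(h,B)$ points of $J$, so one of them satisfies $\norm{x-g(x)}<\Delta_h/2$.

The cut $h$ is heavy in every ancestor of $B$. Hence every cut that defines $B'$ has gap at least $\Delta_h$, and so lies at distance at least $\Delta_h/2$ from every grid point. None of these cuts separates $x$ from $g(x)$, and therefore $g(x)\in B'$. But $g$ takes at most $k$ values, and the $k+1$ boxes are disjoint.
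\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boxes}]
We first show that $\tau\le72\,\opt$. If $\tau>0$, Lemma~\ref{lem:fail} gives a cut $h$ and a count $M$ with $\tau'<M\Delta_h^2\le36\,\opt$. The element $2^{\lceil\log M\rceil}\Delta_h^2$ of $\Theta$ exceeds $\tau'$, so it is at least $\tau$. It is also at most $72\,\opt$.

Every output box $B$ meets $J$, since a heavy cut has points on both sides. Let $y$ be a grid point that is a coordinatewise median of the points $\hat x$ with $x\in J\cap B$. A cut $h$ separates exactly $M(h,B)$ of these points from $y$. Also, $|\hat x_j-y_j|$ is the sum of the gaps of the fewer than $k$ cuts in feature $j$ that separate $\hat x$ from $y$. By Cauchy--Schwarz,
\[
\sum_{x\in J\cap B}\norm{\hat x-y}^2\le k\sum_hM(h,B)\Delta_h^2\le dk^2\tau .
\]
The centroid is at least as good a center as $y$. Summing over the boxes and using~\eqref{eq:grid} gives $\Phi\le2\,\opt+2dk^3\tau\le\alpha\,\opt$.

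A run of $\Split$ examines at most $2k+1$ boxes. Once the values of each feature are sorted, Lemma~\ref{lem:pass} and prefix sums give all $M(h,B)$ for one box in $O(D)$ time. Since $|\Theta|=O(dkm\log n)$, there are $O(\log(kD))$ runs.
\end{proof}

If $\Phi=0$, then $J$ is the set of centroids and is its own coreset. From now on we assume $\Phi>0$.

\subsection{Sampling}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Let $B$ be one of the boxes and let $1\le|C|\le k$. Summing $\dist(a_B,C)^2\le2\norm{y-a_B}^2+2\,\dist(y,C)^2$ over $y\in J\cap B$ gives $N_B\,\dist(a_B,C)^2\le2\Phi_B+2\,\cost(J,C)$. Moreover, $\dist(x,C)^2\le2\norm{x-a_B}^2+2\,\dist(a_B,C)^2$ and $\cost(J,C)\ge\Phi/\alpha$. So Lemma~\ref{lem:sens} applies with
\[
\sigma(x)=\frac{2\alpha\norm{x-a_B}^2}{\Phi}+\frac{4\alpha\Phi_B}{N_B\Phi}+\frac4{N_B}\qquad(x\in J\cap B),
\]
and $Z\le6\alpha+4k=O(dk^3)$.

On each box, $\sigma$ is a sum of $d+1$ nonnegative terms, namely a constant and one term for each feature. Attach each term to a table whose rows determine it. Choose a box $B$, a term, and a row $r$ of its table, with probability proportional to $\cnt_B(r)$ times the value of the term at $r$. Then draw a uniform extension of $r$ in $J\cap B$. This returns $x$ with probability $\sigma(x)/Z$. By Lemma~\ref{lem:pass}, the setup takes $O(kD)$ time and each draw takes $O(m\log n+d+\log k)$ time.
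\end{proof}

\section{The Deterministic Algorithm}\label{sec:det}

The algorithm divides the boxes into pieces of controlled radius and compresses the uniform distribution on each piece. Its parameters are
\[
\xi=\frac\eps4,\quad \eta=\frac{\xi}{15d\alpha},\quad L=\Big\lceil\log\frac9{\eta\xi^2}\Big\rceil,\quad
q=200L+\Big\lceil\frac{84^2}{\xi^2}\Big\rceil\lceil\log2k\rceil,\quad \zeta=2^{-L-q}.
\]
Since $L=O(\log(2dk/\eps))$, we have $1/\zeta=(2k)^{O(1/\eps^2)}d^{O(1)}$. For a radius $\rho>0$ let
\[
\Lambda(\rho)=\Big\{\frac{j}{2^i\eta\rho^2}\;:\;1\le j\le q,\ 0\le i<L\Big\}.
\]

\noindent\textbf{Dividing the Boxes into Pieces:}
Take the boxes of Theorem~\ref{thm:boxes}. For a box $B$ and $0\le i\le\lceil\log N\rceil$, let $Q_i=\{x\in B:\norm{x-a_B}_\infty^2\le2^i\Phi/N\}$. The last of these contains $J\cap B$. For $i\ge1$, divide $Q_i\setminus Q_{i-1}$ into $2d$ boxes, according to the first coordinate in which a point leaves $Q_{i-1}$ and the direction in which it does so. These boxes and $Q_0$ are the \textbf{pieces}. Discard the pieces that miss $J$.

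A piece $P$ with index $i$ lies in the ball around $a_B$ of squared radius $\rho_P^2=d2^i\Phi/N$. Every $x\in P$ satisfies $\rho_P^2\le d\Phi/N+2d\norm{x-a_B}^2$. Hence
\begin{equation}\label{eq:radii}
\sum_PN_P\,\rho_P^2\le3d\Phi\le3d\alpha\,\opt .
\end{equation}
There are $O(kdm\log n)$ pieces. Membership in them can be tested without square roots.

\medskip\noindent\textbf{Compressing a Piece:}
The next lemma extends the warm-up to join trees.

\begin{lemma}\label{lem:tree}
Let $P$ be a box that meets $J$, and let $\mu_P$ be uniform on $J\cap P$. Given $\Lambda$ and $\zeta\in(0,1)$, one can deterministically compute an $s$-point distribution $\nu_P$ on $J\cap P$ with $\norm{\mu_P-\nu_P}_\Lambda\le\zeta$. Here $s=O(|\Lambda|m^2\log^2n/\zeta^2)$, and the time is $O(D\log n)+mn\cdot\poly(s,d)$.
\end{lemma}
\begin{proof}
Delete the rows with $\cnt_P(r)=0$ and root the join tree. Say that a feature is owned by the highest table containing it. Let $O_v$ be the features owned by $T_v$, and let $I_v$ be those owned in its subtree. The columns of $T_v$ outside $O_v$ are exactly those shared with its parent. A \textbf{group} is a maximal set of rows of $T_v$ that agree on these shared columns. The root table is a single group.

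For $r\in T_v$, join $r$ with the tables below $T_v$ and project onto $I_v$. Call the result $U(r)$. For a group $G$, let $U(G)$ be the union of the sets $U(r)$ with $r\in G$. This union is disjoint, because rows of a group differ on $O_v$. If $G_1,\dots,G_p$ are the groups matching $r$ in the children of $T_v$, the join tree property gives
\[
U(r)=\{r|_{O_v}\}\times U(G_1)\times\dots\times U(G_p).
\]
At the root, $U(G)=J\cap P$. The sizes of all these sets follow from the same two rules.

Put $\zeta'=\zeta/(m(1+\lceil\log n\rceil))$ and $s=\lceil2|\Lambda|/\zeta'^2\rceil$, so that a call of $\Reduce$ has error at most $\zeta'$. We approximate the uniform distribution on each set from the leaves up.
\begin{itemize}
\item For $U(r)$, start with the point mass at $r|_{O_v}$. Multiply by the approximations for $U(G_1),\dots,U(G_p)$ in turn, applying $\Reduce$ after each product.
\item For $U(G)$, merge the rows of $G$ along a balanced binary tree. At each merge, mix the two approximations in proportion to the exact sizes of the sets they represent, and apply $\Reduce$.
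\end{itemize}
Let $e_v$ be the largest error over the groups of $T_v$. By Lemma~\ref{lem:compose},
\[
e_v\le\sum_{u\text{ child of }v}(e_u+\zeta')+\lceil\log n\rceil\zeta'.
\]
So the error at the root is at most $\zeta$. There are at most $2mn$ calls of $\Reduce$, each on at most $s^2$ points.
\end{proof}

\noindent\textbf{Output and Running Time:}
For each piece $P$, compute $\nu_P$ with $\Lambda=\Lambda(\rho_P)$, and give each of its $s$ points the weight $N_P/s$. The output $S$ is the union over the pieces, with the weights of repeated points added. Since $|\Lambda|\le qL$, we have $s=(2k)^{O(1/\eps^2)}(md\log n)^{O(1)}$. This gives the size and time bounds of Theorem~\ref{thm:det}.

\section{Analysis of the Deterministic Algorithm}\label{sec:analysis}

It remains to show that $S$ is an $\eps$-coreset. Section~\ref{sec:sketch} defines a $q$-bit sketch of a point and shows that no test of the sketch can tell $\mu_P$ from $\nu_P$. Section~\ref{sec:costs} expresses $\dist(x,C)^2$ through such tests and completes the proof.

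\subsection{Defining the Sketch}\label{sec:sketch}

Fix a scale $t>0$. Let $\omega=(g_i,\theta_i)_{i\le q}$ consist of independent Gaussian vectors $g_i\sim\mathcal N(0,\frac2tI_d)$ and independent uniform angles $\theta_i\in[0,2\pi]$. Put $z_i(x)=\cos(\langle g_i,x\rangle+\theta_i)$. Then
\begin{equation}\label{eq:rff}
\E[z_i(x)z_i(y)]=\tfrac12\,\E\cos\langle g_i,x-y\rangle=\tfrac12\,e^{-\norm{x-y}^2/t}.
\end{equation}
The \textbf{sketch} of $x$ is a random vector $b\in\{-1,1\}^q$. Given $\omega$, its entries are independent and $b_i$ has mean $z_i(x)$.

\begin{lemma}\label{lem:sketch}
Let $H(\omega,b)\in[0,1]$ be measurable, and let $f(x)=\E H(\omega,b)$, where $b$ is the sketch of $x$. If two distributions satisfy $\norm{\mu-\nu}_{j/t}\le\zeta$ for $j=1,\dots,q$, then $|\E_\mu f-\E_\nu f|\le2^q\zeta$.
\end{lemma}
\begin{proof}
For fixed $\omega$, write $H(\omega,b)=\sum_{I\subseteq[q]}\hat H_I(\omega)\prod_{i\in I}b_i$. Parseval's identity gives $\sum_I\hat H_I(\omega)^2\le1$. Put $V_I(\omega)=\sum_x(\mu(x)-\nu(x))\prod_{i\in I}z_i(x)$. Then
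\[
\E_\mu f-\E_\nu f=\E_\omega\sum_I\hat H_I(\omega)V_I(\omega).
\]
We have $V_\emptyset=0$. For $I\ne\emptyset$, independence and~\eqref{eq:rff} give $\E V_I^2=2^{-|I|}\norm{\mu-\nu}_{|I|/t}^2\le\zeta^2$. By Cauchy--Schwarz, the difference is at most $2^{q/2}\zeta$ in absolute value.
\end{proof}

\subsection{Comparing Kernel Error to Clustering Error}\label{sec:costs}

\begin{lemma}\label{lem:transfer}
Let $\mu,\nu$ be distributions on a ball of radius $\rho$ with $\norm{\mu-\nu}_{\Lambda(\rho)}\le\zeta$. Let $1\le|C|\le k$ and $u(x)=\dist(x,C)^2$. Then
\[
|\E_\mu u-\E_\nu u|\le\xi(\E_\mu u+\E_\nu u)+5\eta\rho^2 .
\]
\end{lemma}
\begin{proof}
Let $R$ be the distance from the center of the ball to $C$.

\medskip\noindent\textbf{Case 1: $R\ge2\rho/\xi$.}
Both expectations lie in $[(R-\rho)^2,(R+\rho)^2]$. So their difference divided by their sum is at most $2R\rho/(R^2+\rho^2)\le\xi$ in absolute value.

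\medskip\noindent\textbf{Case 2: $R<2\rho/\xi$.}
Put $t_i=2^i\eta\rho^2$. On the ball, $u\le9\rho^2/\xi^2\le t_L$. Let $\psi(v)=\min(1,\max(0,v-1))$. Then $t_i\psi(u/t_i)$ is the length of $[0,u]\cap[t_i,t_{i+1}]$, and so
\begin{equation}\label{eq:layers}
\sum_{i=0}^{L-1}t_i\,\psi(u/t_i)=\max(u-t_0,0).
\end{equation}

We approximate each term by a test of the sketch at scale $t=t_i$. For $c\in C$ let
\[
Y_c=\frac2q\sum_{j=1}^qb_jz_j(c),\qquad Y=\max_{c\in C}Y_c .
\]
These are functions of $\omega$ and $b$ alone. When $b$ is the sketch of $x$, the variable $Y_c$ is an average of $q$ independent variables in $[-2,2]$. By~\eqref{eq:rff} its mean is $e^{-\norm{x-c}^2/t}$, and the largest of these means is $e^{-u(x)/t}$. By Hoeffding's lemma, $Y_c-\E Y_c$ is subgaussian with variance parameter $4/q$. Hence
\begin{equation}\label{eq:hoeffding}
\E\,|Y-e^{-u(x)/t}|\le\E\max_{c\in C}|Y_c-\E Y_c|\le\sqrt{\frac{8\ln2k}{q}},
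\qquad \Pr\big[Y_c\le\E Y_c-\tfrac15\big]\le e^{-q/200}.
\end{equation}

Define $h(y)=\psi(\ln(1/y))$ for $y>0$, and $h(y)=1$ for $y\le0$. This function takes values in $[0,1]$, is $e^2$-Lipschitz, and vanishes for $y\ge1/e$. It also satisfies $h(e^{-u/t})=\psi(u/t)$. Let $f_i(x)=\E\,h(Y)$. The first bound in~\eqref{eq:hoeffding} gives
\[
|f_i(x)-\psi(u(x)/t_i)|\le21\sqrt{\ln(2k)/q}\le\xi/4 .
\]
If $t_i\ge2u(x)$, there is a better bound. In this case $\psi(u(x)/t_i)=0$, and the center $c$ nearest to $x$ has $\E Y_c\ge e^{-1/2}>1/e+1/5$. The second bound in~\eqref{eq:hoeffding} then gives $0\le f_i(x)\le e^{-q/200}\le2^{-L}$.

Let $F=\sum_{i<L}t_if_i$. The scales below $2u(x)$ sum to at most $4u(x)$, and all $L$ scales sum to less than $2^Lt_0$. Together with~\eqref{eq:layers}, this shows that on the ball
\[
|F(x)-u(x)|\le\xi u(x)+2t_0 .
\]
By Lemma~\ref{lem:sketch}, $|\E_\mu F-\E_\nu F|\le2^Lt_0\cdot2^q\zeta=t_0$. The triangle inequality completes the proof.
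\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Fix $C$, and let $X=\cost(J,C)$ and $X'=\cost(S,C)$. Apply Lemma~\ref{lem:transfer} to $\mu_P$ and $\nu_P$, multiply by $N_P$, and sum over the pieces. By~\eqref{eq:radii} and the choice of $\eta$,
\[
|X-X'|\le\xi(X+X')+15\eta d\alpha\,\opt\le3\xi X+\xi|X-X'| .
\]
Since $\xi\le1/4$, this gives $|X-X'|\le4\xi X=\eps X$.
\end{proof}

For a cyclic database with a given decomposition of fractional hypertree width $w$, computing the bags produces an acyclic database with the same join and at most $n^w$ rows per table~\cite{FAQ}. Theorems~\ref{thm:det} and~\ref{thm:rand} then apply to that database.

\section{Removing the Weights}\label{sec:weights}

The next lemma lets us cluster a coreset with any algorithm for ordinary $k$-means. It uses the shifting technique~\cite{HoM}. The idea of forcing a few centers of a constant-factor solution into a near-optimal solution comes from~\cite{CFS}.

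\begin{lemma}\label{lem:weights}
Fix $\gamma\ge1$ and $\eps>0$. Given a $\gamma$-approximation for ordinary $k$-means as a subroutine, a deterministic polynomial-time algorithm computes a $(\gamma+\eps)$-approximation for any explicit set $S$ with positive rational weights written in binary.
\end{lemma}

\begin{proof}
Let $s=|S|$. We may assume $s>k$, so the optimal cost $\phi$ is positive. Single-swap local search~\cite{GT} deterministically finds, in polynomial time, a set $A\subseteq S$ of $k$ centers with cost $\phi_A=O(\phi)$. Its guarantee holds for multisets, and hence for weights. Let $t$ be a large constant integer, $\beta=1/t$ and $R=s/\beta^2$. The constants hidden in $O(\beta)$ below are absolute.

\medskip\noindent\textbf{Forming the Levels:}
The \textbf{class} of $p\in S$ is $\lfloor\log_Rw(p)\rfloor$. We try each shift $\sigma\in\{0,\dots,t-1\}$ and keep the best solution found. Let $S_0$ be the set of points whose class is $\sigma$ modulo $t$. Let $F$ be the set of centers $a\in A$ such that the heaviest point in the cluster of $a$ has class $\sigma$ or $\sigma+1$ modulo $t$.

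The classes not congruent to $\sigma$ form runs of length $t-1$. These runs divide $S\setminus S_0$ into at most $s$ nonempty \textbf{levels} $S_1,S_2,\dots$, from heaviest to lightest. Weights within a level differ by a factor less than $R^t$. Weights in different levels differ by a factor more than $R$. For $i\ge1$ define
\[
H_i=F\cup S_1\cup\dots\cup S_{i-1},\qquad o_i(j)=\min_{|X|\le j}\cost(S_i,H_i\cup X).
\]
An empty set of centers has infinite cost.

\medskip\noindent\textbf{Comparing the Levels to Optimal:}
We claim that for some shift there are integers $j_i\ge0$ with
\begin{equation}\label{eq:shift}
\sum_ij_i\le k-|F|,\qquad \sum_io_i(j_i)\le(1+O(\beta))\phi,\qquad \cost(S_0,A)=O(\beta)\phi .
\end{equation}
Let $C^*$ be $k$ optimal centers, and map each to its nearest center in $A$. For $a$ in the image, let $\pi(a)$ be the closest center mapped to $a$. Extend $\pi$ to a bijection from $A$ to $C^*$, and put $C'=F\cup(C^*\setminus\pi(F))$. Then $|C'|\le k$.

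If $c\in C^*$ is mapped to $a$, then $C'$ contains $a$ or $\pi(a)$. So $\dist(c,C')\le2\,\dist(c,A)$. It follows that $\dist(p,C')\le3\,\dist(p,C^*)+2\,\dist(p,A)$ for all $p$. Each optimal center lies in $\pi(F)$ for two of the $t$ shifts, and each point lies in $S_0$ for one. By averaging, some shift has both $\cost(S,C')\le(1+O(\beta))\phi$ and $\cost(S_0,A)=O(\beta)\phi$.

Give each center of $C'\setminus F$ to the first level in which it serves a point, if there is one. Let $j_i$ be the number given to $S_i$. Suppose that $p\in S_i$ is served by a center $c$ given to an earlier level. Then $c$ serves some $p'\in H_i$ with $w(p')>Rw(p)$, so $w(p)\norm{p'-c}^2\le\cost(S,C')/R$. Serve $p$ from $p'$ instead. Since $s/R=\beta^2$, Minkowski's inequality gives $\sum_io_i(j_i)\le(1+\beta)^2\cost(S,C')$. This proves~\eqref{eq:shift}. In particular, $o_i(j_i)\le2\phi_A$ when $\beta$ is small.

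\medskip\noindent\textbf{Solving One Level:}
Fix $i$ and $0\le j\le k$. Let $W$ be the total weight of $S_i$, and put $\Delta^2=\beta^2\phi_A/(sW)$. Let $H'$ be a maximal subset of $H_i$ with pairwise distances greater than $\Delta$. Form an instance from $S_i$ together with a copy of $H'$ in which each point has weight $16\gamma\phi_A/\Delta^2=16\gamma sW/\beta^2$. Round all weights up to multiples of $\beta\min_{p\in S_i}w(p)$. After scaling, this is a list of $(st)^{O(t)}$ unweighted points. Run the subroutine on it with $j+|H'|$ centers, provided this number is positive.

Suppose that $o_i(j)\le2\phi_A$. Replacing $H_i$ by $H'$ increases each distance by at most $\Delta$. Since $(x+\Delta)^2\le(1+\beta)(x^2+\Delta^2/\beta)$, the optimum of the rounded instance is at most
\[
(1+\beta)^2\big(o_i(j)+\beta\phi_A/s\big)\le4\phi_A .
\]
So the returned solution costs at most $4\gamma\phi_A$, and it has a center within $\Delta/2$ of each point of $H'$. These $|H'|$ centers are distinct. Remove them and call the remaining set $X_{i,j}$. Then $|X_{i,j}|\le j$, and
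\begin{equation}\label{eq:level}
\cost(S_i,H_i\cup X_{i,j})\le(1+\beta)^3\gamma\big(o_i(j)+2\beta\phi_A/s\big).
\end{equation}
The algorithm does not need to know $o_i(j)$. If the subroutine is not run, or if some point of $H'$ has no center within $\Delta/2$, it sets $X_{i,j}=\emptyset$.

\medskip\noindent\textbf{Combining the Levels:}
By dynamic programming, choose one set $X_i$ among the $X_{i,j}$ for each level, so as to minimize $Z=\sum_i\cost(S_i,H_i\cup X_i)$ subject to $\sum_i|X_i|\le k-|F|$. Output $C=F\cup\bigcup_iX_i$. For the shift in~\eqref{eq:shift}, inequality~\eqref{eq:level} gives $Z\le(1+O(\beta))\gamma\phi$. The set $C$ is nonempty: if there is a first level, it has finite cost, and otherwise $F=A$.

Let $Y=\cost(S\setminus S_0,C)$. For $p\in S_i$, the nearest point of $H_i\cup X_i$ is either in $C$ or is a point $p'$ of an earlier level. In the second case, $w(p)\,\dist(p',C)^2\le Y/R$. Minkowski's inequality gives $\sqrt Y\le\sqrt Z+\beta\sqrt Y$, so $Y\le Z/(1-\beta)^2$.

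Finally, let $p\in S_0$ belong to the cluster of $a\in A$. If $a\in F$, then $a\in C$. Otherwise the heaviest point $p'$ of that cluster lies outside $S_0$, and its class exceeds that of $p$ by at least two. Thus $w(p')>Rw(p)$. Using $\dist(p,C)\le\norm{p-a}+\norm{a-p'}+\dist(p',C)$, we get
\[
\cost(S_0,C)\le3\big(\cost(S_0,A)+\beta^2\phi_A+\beta^2Y\big).
\]
Altogether $\cost(S,C)\le(1+O(\beta))\gamma\phi$. This is at most $(\gamma+\eps)\phi$ for a suitable $t=O(1+\gamma/\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute an $\eps'$-coreset by Theorem~\ref{thm:det}, and apply Lemma~\ref{lem:weights} to it with accuracy $\eps'$. The resulting centers satisfy
\[
\cost(J,C)\le\frac{1+\eps'}{1-\eps'}\,(\gamma+\eps')\,\opt\le(\gamma+\eps)\,\opt
\]
for a small enough constant $\eps'$. The size of the coreset and the bit length of its weights are polynomial in $k$, $m$, $d$ and $\log n$. This gives the stated running time. Only the given algorithm can use randomness. If it does, repeat each call and keep the cheapest answer, so that all calls succeed with high probability.
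\end{proof}

\end{document}
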